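# Necessary and Sufficient Conditions for Posterior Consistency and Contraction under Arbitrary Mixtures of $g$-Priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for the posterior of the regression coefficients to contract, in probability, at a given rate under a $g$-prior with an arbitrary hyperprior on $g$. It holds for Gaussian errors, every full-rank design with $p<n$ regressors, and every norm. For the empirical Bayesian, hyper-$g$ and Zellner–Siow models we find the exact rate in closed form, and we obtain sup-norm consistency criteria that require only a finite error variance. In particular, the condition of Sparks, Khare and Ghosh (2015) is necessary for the Zellner–Siow prior when $p/n\to\alpha<1$, which answers their question. When $p/n\to1$, that prior is consistent at every true parameter, while the other two models are not.

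## 1 Introduction

The $g$-prior of Zellner (1986) is the standard conjugate prior for regression coefficients. Its tuning constant $g$ may be fixed in advance, estimated by marginal likelihood (George and Foster, 2000), or given a hyperprior. The best-known hyperpriors are that of Zellner and Siow (1980) and the hyper-$g$-prior of Liang et al. (2008). Most asymptotic theory for these priors concerns model selection. Our subject is estimation: whether the posterior concentrates at the true coefficient vector when the number of regressors $p$ may grow with $n$, and how fast.

The sharpest results known to us are those of Sparks, Khare and Ghosh (2015), henceforth SKG. They work in the sup norm with Gaussian errors, a well-conditioned design, and $p/n\to\alpha<1$. Let $\delta$ be the difference between the true coefficient vector and the prior mean, and put
$$\Delta_n=\frac{\|\delta\|_\infty}{1+\|\delta\|_2^2}.$$
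Their necessary and sufficient condition for the empirical Bayesian and hyper-$g$ models is equivalent to "$\alpha=0$ or $\Delta_n\to0$". They show that it is sufficient for the Zellner–Siow prior. They leave open whether it is necessary there, and what happens under other hyperpriors.

We address both questions, and go beyond SKG in three respects.

First, we remove the restriction on $p/n$. In the sup norm, consistency holds if and only if
$$\frac pn\,\Delta_n\to0\quad\text{(empirical Bayes, hyper-}g),\qquad \frac pn\Big(1-\frac pn\Big)\Delta_n\to0\quad\text{(Zellner–Siow)}.$$
Thus the three models agree in the regime of SKG and separate when $p/n\to1$. These criteria do not require Gaussian errors.

Second, for Gaussian errors we find the exact contraction rate of each model, with no eigenvalue assumption and in any norm.

Third, we give a deterministic necessary and sufficient condition that applies to every sequence of hyperpriors. We also determine which fixed hyperpriors with eventually monotone density obey the criterion of SKG.

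Among related work, Ghosal (1999) and Bontemps (2011) prove asymptotic normality of the posterior in growing dimension, and Armagan et al. (2013) prove consistency under shrinkage priors. These papers give sufficient conditions and take the error variance as known. Bhattacharya et al. (2016) show that priors with a single global scale are suboptimal for sparse normal means in the Euclidean norm. Gao and You (2026) compute the quadratic risk of the posterior mean under such priors, including the critical regime in which the squared signal is of order $\sqrt p$. The same regime appears in Theorem 2 below. The role of the tail of the hyperprior in Theorem 5 parallels its role in the information consistency of Bayes factors (Liang et al., 2008; Mulder et al., 2017).

Section 2 treats a nonrandom $g$, by means of a bound that holds in all the models. Section 3 covers the empirical Bayesian and hyper-$g$ models, Section 4 the Zellner–Siow model, and Section 5 general hyperpriors. Each of these sections ends with a discussion of its results. Section 6 is a summary, and the proofs are in the Appendix.

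## 2 Non-Hierarchical Model

Let $Y=X\beta+e$, where $X$ is an $n\times p$ matrix of rank $p$ and $1\le p<n$. Put $k=n-p$ and $V=(X^TX)^{-1}$. The working model takes $e\sim N(0,\sigma^2I)$, with priors
$$\beta\mid\sigma^2,g\sim N(\gamma,g\sigma^2V),\qquad \pi(\sigma^2)\propto(\sigma^2)^{-a/2-1}\exp\{-b/(2\sigma^2)\}.$$
Here $a\in\mathbb R$ and $b\ge0$ are fixed, and $m=n+a$. (Our $a$ corresponds to $a-2$ in the formulas of SKG.)

The data are generated with a true coefficient vector $\beta_0$. The errors are the first $n$ terms of an i.i.d. sequence $e_1,e_2,\dots$ with mean zero and variance $\sigma_0^2\in(0,\infty)$. The nonrandom quantities $p,X,\gamma,\beta_0$ may depend on $n$ in any way, and we usually suppress the index. We consider two settings.

* **(G)** The errors are Gaussian, $X$ is arbitrary, and $\|\cdot\|$ is any nonzero seminorm on $\mathbb R^p$, which may depend on $n$.
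* **(S)** The errors have any continuous distribution, the eigenvalues of $nV$ are bounded away from zero and infinity, and $\|\cdot\|=\|\cdot\|_\infty$.

The setting of SKG lies in the intersection of (G) and (S).

Let $\hat\beta=VX^TY$, and define
$$S=\|Y-X\hat\beta\|_2^2,\qquad T=\|X(\hat\beta-\gamma)\|_2^2,\qquad F=\frac{T}{S+b},\qquad s=\frac1{1+g}.$$
Conjugacy gives
$$\beta\mid s,\sigma^2,Y\sim N\big(\hat\beta-s(\hat\beta-\gamma),\,(1-s)\sigma^2V\big),\qquad \sigma^2\mid s,Y\sim\frac{S+b+sT}{\chi^2_m}. \tag{1}$$
The marginal likelihood of $s$ is proportional to $L_F(s)$, where
$$L_f(s)=s^{p/2}(1+sf)^{-m/2}.$$

By a *$g$-prior model* we mean a probability kernel $f\mapsto K_f$ from $(0,\infty)$ to $(0,1]$, which may depend on $n$. Its posterior $\Pi(\cdot\mid Y)$ draws $s$ from $K_F$ and then $(\sigma^2,\beta)$ from (1). In the non-hierarchical model, $K_f$ is the point mass at $1/(1+g_n)$. The models of Sections 3–5 also have this form.

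**Definition.** The posterior is *weakly* (respectively *strongly*) *consistent* if $\Pi(\|\beta-\beta_0\|>\epsilon\mid Y)\to0$ in probability (respectively almost surely) for every $\epsilon>0$. A sequence $R_n$ is an *exact rate* if, for every positive sequence $\epsilon_n$, weak consistency in the seminorm $\|\cdot\|/\epsilon_n$ is equivalent to $R_n/\epsilon_n\to0$.

SKG use strong consistency. Since the seminorm in (G) may depend on $n$, a consistency criterion under (G) is also a criterion for contraction at any prescribed rate.

Let $\mathbb P$ be the joint law of the data and one posterior draw. Weak consistency means that $\|\beta-\beta_0\|\to0$ in $\mathbb P$-probability. We write $A_n\lesssim_P B_n$ if $\lim_{M\to\infty}\limsup_n\mathbb P(A_n>MB_n)=0$, and $A_n\asymp_PB_n$ if the reverse also holds. The symbols $\lesssim$ and $\asymp$ denote the corresponding deterministic relations.

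With $\zeta\sim N(0,V)$, define
$$\delta=\beta_0-\gamma,\qquad \lambda=\frac{\|X\delta\|_2^2}{\sigma_0^2},\qquad w=\sigma_0E\|\zeta\|,$$
$$r(s)=s\|\delta\|+w\sqrt{(1-s)(1+s\lambda/n)}. \tag{2}$$
Under (G), $w$ is the risk of least squares. Under (S), we have $\lambda\asymp n\|\delta\|_2^2$ and $w\asymp\{\log(2p)/n\}^{1/2}$.

We need three lemmas. The first is a simple Gaussian small-ball bound; see Latała and Oleszkiewicz (2005) for sharper ones.

**Lemma 1.** *Let $Z$ be a centered Gaussian vector, $v$ a fixed vector, and $\mu=\|v\|+E\|Z\|$. For every seminorm and every $M\ge4$,*
$$P(\mu/M\le\|v+Z\|\le M\mu)\ge1-4M^{-2/3}.$$

**Lemma 2.** *Assume* (G).

(i) $\log\dfrac{S+b}{k\sigma_0^2}=O_P(k^{-1/2})$ *and* $\log\dfrac{T}{(p+\lambda)\sigma_0^2}=O_P\big((p+\lambda)^{-1/2}\big)$.

(ii) *Let $F^\circ=E(T)/(S+b)$, which is independent of $\hat\beta$. If $k/n\to0$, the total variation distance between the laws of $(\hat\beta,F)$ and $(\hat\beta,F^\circ)$ tends to zero.*

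**Lemma 3.** *Assume* (S).

(i) *Almost surely, $\|\hat\beta-\beta_0\|_\infty\to0$ and $\sqrt T\ge\sigma_0\sqrt\lambda-o(\sqrt n)$.*

(ii) $S/k=O_P(1)$ *and* $\liminf_n\mathbb P(S\ge k\sigma_0^2/2)>0$.

(iii) *Almost surely $S=O(n)$. For Gaussian errors, almost surely $S=O(k+\log n)$.*

The following theorem reduces every $g$-prior model to a question about the scalar $s$.

**Theorem 1.** *Consider any $g$-prior model.*

(a) *Under* (G), $\|\beta-\beta_0\|\asymp_Pr(s)$. *In particular, the non-hierarchical model has exact rate $r(1/(1+g_n))$.*

(b) *Under* (S), *the posterior is weakly (strongly) consistent if and only if $K_F\{s:r(s)>\epsilon\}\to0$ in probability (almost surely) for every $\epsilon>0$.*

### 2.1 Interpretations and Implications

The first term of (2) is the shrinkage bias. The second combines the sampling error with the posterior spread. Under (S), the non-hierarchical model is consistent, in either sense, if and only if
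$$\frac{\|\delta\|_\infty}{1+g_n}\to0\qquad\text{and}\qquad\frac{g_n}{(1+g_n)^2}\,\frac{\log(2p)}n\,\|\delta\|_2^2\to0 .$$
This extends Theorem 1 of SKG to all $p<n$ and to finite-variance errors. The factor $\log(2p)$, in place of their $\log p$, matters only when $p=1$.

The delicate part of (a) is the lower bound when $p/n\to1$. The posterior spread can then be much smaller than the sampling error, and a data-dependent $s$ might make the bias cancel that error. Lemma 2(ii) excludes this.

## 3 Empirical Bayesian and Hyper-$g$-Prior Models

The empirical Bayesian model maximizes $L_F$, which gives $s=\min\{1,p/((k+a)F)\}$. We assume for this model that $k+a>b/\sigma_0^2$ for all large $n$.

The hyper-$g$-prior has density proportional to $(1+g)^{-c/2}$ for a fixed $c$. We assume for this model that $p+c>2$, which is posterior propriety, and that $k+a>c-2$ for all large $n$. The assumptions involving $k$ are automatic when $k\to\infty$.

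Set $A=(p+c-2)/2$ and $B=(k+a-c+2)/2$, taking $c=2$ in the empirical Bayesian model. Let
$$x=\log(1+g),\qquad z=\log(Bf/A),\qquad\nu=\Big(\frac1p+\frac1k\Big)^{1/2}.$$
In the empirical Bayesian model, $x=z_+=\max(z,0)$. The next lemma compares the hyper-$g$ posterior with this value.

**Lemma 4.** *In the hyper-$g$ model the following hold for all large $n$ and all $f>0$, with constants that do not depend on $n$ or $f$.*

(i) *There is $\kappa>0$ such that $K_f(|x-z_+|>M\nu)\le2\exp\{-\kappa(M-1)\}$ for $M\ge1$.*

(ii) *If $z\ge-M\nu$, then $K_f(x\le\eta\nu)\le C_M\eta$ for $0<\eta\le1/2$.*

For strong consistency we use the condition
$$S=O(k)\quad\text{almost surely}. \tag{3}$$
By Lemma 3(iii), it holds if $\limsup p/n<1$. It also holds if the errors are Gaussian and $\log n=O(k)$.

**Theorem 2.** *Consider the empirical Bayesian model or the hyper-$g$ model.*

(a) *Under* (G), *the exact rate is*
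$$R_n^{\rm EB}=\frac{p}{p+\lambda}\,\|\delta\|+w\Big(\frac{\lambda}{p+\lambda}+\nu\Big)^{1/2}.$$

(b) *Under* (S), *the posterior is weakly consistent if and only if*
$$\frac pn\,\Delta_n\to0. \tag{4}$$
*If* (3) *holds, then* (4) *is also necessary and sufficient for strong consistency.*

### 3.1 Interpretations and Implications

Since $\|\delta\|_\infty\le\|\delta\|_2$, the sequence $\Delta_n$ fails to vanish exactly when there is a subsequence along which $\|\delta\|_2^2$ has a finite positive limit and $\|\delta\|_\infty\not\to0$. Part (b) therefore contains Theorems 2 and 3 of SKG. Part (a) shows that the two models share their rate in every norm.

Condition (3) cannot simply be dropped. Take Gaussian errors with $\sigma_0=1$, and let $p=n-1$, $a=b=0$, $X^TX=nI$ and $\delta=(\log n,0,\dots,0)^T$. Then (4) holds. In the empirical Bayesian model, $s\|\delta\|_\infty=(1+o(1))S/\log n$ almost surely.

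If the first row of $X$ vanishes, then $S=e_1^2$, and Theorem 1(b) gives strong consistency. If the last row vanishes, then $S=e_n^2$, so $\limsup S/\log n=2$ and strong consistency fails.

## 4 Zellner–Siow Hierarchical Model

Let $g\sim\text{InverseGamma}(1/2,\tau/2)$, where $\tau=\tau_n\ge n$. The Zellner–Siow prior is the case $\tau=n$. We assume $k+a>1$ for all large $n$, which again is automatic when $k\to\infty$. Put $p'=p+1$, $k'=k+a-1$, and
$$H=\frac{p'k'}{p'+k'},\qquad G(f)=\max\Big\{\frac{\tau}{p'},\ \frac{k'f}{p'},\ \sqrt{\frac{\tau f}{p'}}\Big\}.$$
Note that $G(f)\ge1$ and that $H$ is bounded away from zero. The posterior of $g$ is of order $G(f)$, uniformly in the data.

**Lemma 5.** *For all $f>0$ and $t\ge0$,*
$$K_f\big(|\log\{g/G(f)\}|>\log8+t\big)\le2\exp(-Ht/8).$$

**Theorem 3.** *Consider the inverse-gamma hyperprior above.*

(a) *Under* (G), *the exact rate is*
$$R_n^{\rm ZS}=\frac{p\,\|\delta\|}{\tau+\lambda+\sqrt{\tau p(p+\lambda)/k}}+w .$$

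(b) *Under* (S) *with $\tau=n$, the posterior is weakly consistent if and only if*
$$\frac pn\Big(1-\frac pn\Big)\Delta_n\to0. \tag{5}$$
*If the errors are Gaussian or* (3) *holds, then* (5) *is also necessary and sufficient for strong consistency.*

### 4.1 Interpretations and Implications

When $p/n\to\alpha<1$, condition (5) is the sufficient condition in Theorem 4 of SKG, so that condition is necessary. When $p/n\to1$, condition (5) always holds, since $\Delta_n\le1/2$. The reason is that the likelihood then carries information of order only $k$ about $g$, whereas the hyperprior penalizes bounded values of $g$ by an amount of order $n$.

The rates separate the models even when $\alpha<1$. Let $\varsigma=\sup_{v\ne0}\|v\|/\|Xv\|_2$. For given $\lambda$, the largest possible $\|\delta\|$ is $\sigma_0\varsigma\sqrt\lambda$, and $\sigma_0\varsigma\lesssim w\le\sigma_0\varsigma\sqrt p$. The denominator in $R_n^{\rm ZS}$ is at least $\sqrt{\tau\lambda n/k}$, and is of that order at $\lambda=\tau$. Taking $\lambda=p$ and $\lambda=\tau$, respectively, we find
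$$\sup_{\beta_0}R_n^{\rm EB}\asymp\sigma_0\varsigma\sqrt p,\qquad\sup_{\beta_0}R_n^{\rm ZS}\asymp w+\sigma_0\varsigma\,p\sqrt{\frac{k}{n\tau}}. \tag{6}$$

For the sup norm, a well-conditioned design and $\tau=n$, these worst-case rates are
$$\sqrt{\frac pn}\qquad\text{and}\qquad\sqrt{\frac{\log(2p)}n}+\frac pn\sqrt{1-\frac pn}.$$
The first matches least squares only for bounded $p$. The second matches it whenever $p\lesssim\sqrt{n\log n}$ or $n-p\lesssim\log n$.

Formula (6) also gives a remedy for inconsistency. With a well-conditioned design, any $\tau$ with $\tau/n\to\infty$ gives weak sup-norm consistency at every $\beta_0$. The choice $\tau=\max\{n,p^2\}$, proposed as a fixed value of $g$ by Fernández et al. (2001), gives the least squares rate $w$ for every $\beta_0$, every design and every seminorm.

## 5 General Hierarchical Model

Now let $\pi_n$ be any measure on $\{g\ge0\}$ with $0<\int s^{p/2}\,d\pi_n<\infty$. This is the condition for posterior propriety, and $K_f$ is proportional to $L_f\,d\pi_n$. For $t\in\mathbb R$ and $\epsilon>0$, define the nonrandom quantities
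$$f_n(t)=\frac{p+\lambda}{k}\exp\Big\{t\Big(\frac1k+\frac1{p+\lambda}\Big)^{1/2}\Big\},\qquad
\Psi_n(t,\epsilon)=\frac{\int_{\{r(s)>\epsilon\}}L_{f_n(t)}(s)\,d\pi_n}{\int L_{f_n(t)}(s)\,d\pi_n}.$$
In the exceptional case that $b>0$ and $k\not\to\infty$, we instead let $f_n(t)$ be the $\Phi(t)$-quantile of $F$, where $\Phi$ is the standard normal distribution function.

**Theorem 4.** *Assume* (G). *For any sequence of hyperpriors, the posterior is weakly consistent if and only if*
$$\Psi_n(t,\epsilon)\,\Psi_n(t',\epsilon)\to0\qquad\text{for all }\epsilon>0\text{ and all real }t<t'.$$

For broad classes of hyperpriors the criterion reduces to (4).

**Theorem 5.** *Assume* (S) *and $k\to\infty$.*

(a) *Suppose there are constants $q,x_0,C$ such that, for all large $n$,*
$$0<\int(1+g)^{-q}\,d\pi_n\le\exp(Ck)\,\pi_n([0,x_0])<\infty. \tag{7}$$
*Then* (4) *is necessary for weak consistency.*

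(b) *Let $p\ge3$. Suppose the hyperprior does not depend on $n$ and has a locally integrable density $\pi$ that is eventually nonincreasing. Then weak consistency is equivalent to* (4) *for every sequence $\beta_0$ if and only if there is $\kappa>0$ with*
$$\pi(2g)\ge\kappa\,\pi(g)>0\qquad\text{for all large }g. \tag{8}$$
*Under* (8) *and* (3), *strong consistency is also equivalent to* (4).

### 5.1 Interpretations and Implications

Condition (7) holds for every fixed hyperprior that yields a proper posterior. Hence no fixed scale mixture, however heavy its tails, avoids the inconsistency found by SKG.

The doubling condition (8) holds for beta-prime and fixed inverse-gamma hyperpriors. It fails for gamma and lognormal hyperpriors, which are therefore also inconsistent at some very large signals.

The sufficiency proof uses only (8) on some $[g_0,\infty)$ and a bound on $\pi([0,g_0])/\pi([2g_0,4g_0])$. Both hold uniformly in $n$ for the hyper-$g/n$ prior of Liang et al. (2008), whose density is proportional to $(1+g/n)^{-c/2}$ with $c>2$. That prior satisfies (7) when $\log n=O(k)$, and its criterion is then (4).

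The next example shows why Theorem 4 involves all values of $t$, and why it concerns weak consistency. Use the sup norm, Gaussian errors with $\sigma_0=1$, $a=b=0$ and $p=\lceil n/2\rceil$. Let column $i$ of $X$ be $\sqrt n$ times the $(2i-1)$th coordinate vector, and let $\delta$ be the $j$th coordinate vector. Give $\pi_n$ two atoms, at $g=0$ and $g=n$, weighted to be equally likely under $K_{f_n(t_n)}$, where $|t_n|\le\log n$.

For $|t|\le\log n$, the log posterior odds of $g=n$ at $f_n(t)$ are of exact order $\sqrt n\,(t-t_n)$. Also $r(1)=1$ and $r(1/(n+1))\to0$. So weak consistency holds if and only if $t_n\to-\infty$, which no single value of $t$ can detect.

Now take $t_n=-(\log n)^{1/4}$ and write $F=f_n(\Xi)$. We have $T=n+2\sqrt n\,e_{2j-1}+\sum_{i\text{ odd}}e_i^2$ and $S=\sum_{i\text{ even}}e_i^2$. The law of the iterated logarithm gives, almost surely,
$$\Xi=\big(\sqrt{2/3}+o(1)\big)\,e_{2j-1}+O\big(\sqrt{\log\log n}\big).$$
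By Theorem 1(b), strong consistency holds for $j=1$. It fails for $j=p$, because $\liminf e_{2p-1}/\sqrt{2\log n}=-1$. The two cases have the same design, the same hyperpriors, and the same values of $\|\delta\|_\infty$ and $\lambda$. For arbitrary hyperpriors, therefore, no criterion in terms of these quantities can characterize strong consistency.

## 6 Summary

Under Gaussian errors, the posterior error of every $g$-prior model is of the order of one explicit function of the shrinkage factor. This yields exact rates for the standard models and a necessary and sufficient condition for arbitrary hyperpriors, for any design and any norm. In the sup norm, the condition of SKG is necessary for the Zellner–Siow prior throughout their regime, but not when $p/n\to1$. The sup-norm criteria hold for finite-variance errors. The exact rates and Theorem 4 are proved only for Gaussian errors.

## Appendix: Proofs

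We rescale so that $\sigma_0=1$, which replaces $b$ by $b/\sigma_0^2$. Write $\xi=\hat\beta-\beta_0$, $d=\|\delta\|_\infty$ and $D=\|\delta\|_2$. Note that $\|X\xi\|_2^2+S=\|e\|_2^2$, which is $O(n)$ almost surely.

To prove a relation $\lesssim_P$, it suffices to show that every subsequence has a further subsequence along which it holds. We write $s\preceq\phi(f)$ if
$$\lim_{M\to\infty}\limsup_n\sup_fK_f\big(s>M\phi(f)\big)=0,$$
and we define $s\succeq\phi(f)$ in the same way.

We also use the following *tail bound*. If a probability density $\varphi$ on an interval satisfies $(\log\varphi)'\le-\kappa$ to the right of $x_1$, then its mass beyond $x_1+t$ is at most $\exp(-\kappa t)$. This holds because $\varphi(x+t)\le\exp(-\kappa t)\varphi(x)$ for $x\ge x_1$. The mirror-image statement bounds left tails.

**Proof of Lemma 1.** Let $N=\|v+Z\|$. Jensen's inequality gives $EN\ge\|v\|$. Symmetry and $2\|Z\|\le\|v+Z\|+\|v-Z\|$ give $EN\ge E\|Z\|$. Hence $\mu/2\le EN\le\mu$.

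Write $Z=\Sigma^{1/2}Z_0$ with $Z_0$ standard normal, and put $\rho=\max_{\|u\|_2=1}\|\Sigma^{1/2}u\|$. If $\rho=0$, then $N$ is constant and we are done. Otherwise $N$ is a $\rho$-Lipschitz function of $Z_0$, so $\operatorname{Var}N\le\rho^2$ by the Gaussian Poincaré inequality (Boucheron et al., 2013).

By the Hahn–Banach theorem, there is a linear functional $\ell$ with $|\ell|\le\|\cdot\|$ and $\operatorname{Var}\ell(Z)\ge\rho^2$. Thus $P(N\le y)\le P(|\ell(v)+\ell(Z)|\le y)\le y/\rho$. Combining this with Chebyshev's inequality, for $\eta\le1/2$ we get
$$P(N<\eta EN)\le\min\Big\{\frac{\eta EN}{\rho},\frac{4\rho^2}{(EN)^2}\Big\}\le(4\eta^2)^{1/3}.$$
Take $\eta=2/M$, and use Markov's inequality for the upper tail. ∎

**Proof of Lemma 2.** The variables $S\sim\chi^2_k$ and $\hat\beta$ are independent. The variable $T$ is noncentral chi-square, with mean $p+\lambda$ and variance $2p+4\lambda$. If $p+\lambda\to\infty$, the claim about $T$ follows from Chebyshev's inequality. If $p+\lambda$ is bounded, then $T$ is tight and stochastically at least $\chi_1^2$, and the claim follows again. The same argument applies to $S+b$. This proves (i).

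For (ii), put $\theta=E(T)/T$. By (i) and $k/p\to0$, we have $\sqrt k(\theta-1)\to0$ in probability. Conditionally on $\hat\beta$, we must compare $E(T)/F=\theta(S+b)$ with $E(T)/F^\circ=S+b$. Their total variation distance is at most
$$d_{TV}(\theta S,S)+d_{TV}\big(S+(\theta-1)b,\,S\big).$$
The Kullback–Leibler divergence of $\theta S$ from $S$ is $k(\theta-1-\log\theta)/2$, so the first term tends to zero by Pinsker's inequality. Convolution does not increase total variation, so the second term is at most $d_{TV}(\chi^2_1+(\theta-1)b,\chi_1^2)$. This tends to zero by continuity of translation in $L^1$. Bounded convergence completes the proof. ∎

**Proof of Lemma 3.** We first show that, for any nonrandom unit vectors $u_{n1},\dots,u_{nn}\in\mathbb R^n$,
$$\max_i|u_{ni}^Te|=o(\sqrt n)\quad\text{almost surely}. \tag{9}$$
The truncation argument is of the kind used for weighted sums by Chow (1966). We use Bennett's inequality in the following form (Boucheron et al., 2013). If independent centered variables are bounded by $L$ and have total variance at most one, their sum exceeds $y$ in absolute value with probability at most $2\{3/(Ly)\}^{y/L}$.

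Fix $\epsilon>0$ and let $\tilde e_j=e_j1\{|e_j|\le\epsilon\sqrt n/6\}$. Since the variance is finite, $\max_{j\le n}|e_j|=o(\sqrt n)$ almost surely, so $\tilde e=e$ for all large $n$. Also $|E\tilde e_j|\le6/(\epsilon\sqrt n)$, so $|u^TE\tilde e|\le6/\epsilon$ for every unit vector $u$. Taking $L=\epsilon\sqrt n/3$ and $y=\epsilon\sqrt n$ gives
$$P\Big(\max_i|u_{ni}^T(\tilde e-E\tilde e)|>\epsilon\sqrt n\Big)\le2n\Big(\frac9{\epsilon^2n}\Big)^3.$$
These bounds are summable, and (9) follows.

Each coordinate of $\xi$ has the form $V_{ii}^{1/2}u^Te$ with $u$ a unit vector, and $V_{ii}\lesssim1/n$. If $\delta\ne0$, then $\sqrt T\ge\sqrt\lambda+u^Te$ with $u=X\delta/\|X\delta\|_2$. So (9) gives (i).

For (ii), split each $e_j$ into a bounded centered part and a centered part with arbitrarily small variance. Uniformly over unit vectors $u$ and over $n$, this splits $u^Te$ into a term with bounded fourth moment and a term with small variance. Hence the variables $(u^Te)^2$ are uniformly integrable. So are the variables $S/k$, each of which is an average of $k$ of them. Since $E(S/k)=1$, we have $E[(S/k)1\{S\ge k/2\}]\ge1/2$, and (ii) follows.

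For (iii), use $S\le\|e\|_2^2$. For Gaussian errors, use $P(\chi_k^2>2k+8\log n)\le2^{k/2}\exp(-k/2)\,n^{-2}\le n^{-2}$ and the Borel–Cantelli lemma. ∎

**Proof of Theorem 1.** By (1), a posterior draw can be written as
$$\beta-\beta_0=v+\Big\{\frac{(1-s)(S+b+sT)}{\chi^2_m}\Big\}^{1/2}\zeta,\qquad v=-s\delta+(1-s)\xi,$$
where $\zeta$, $\chi^2_m$ and $(Y,s)$ are independent. Put
$$\tilde r(s)=\|v\|+w\{(1-s)(S+b+sT)/n\}^{1/2}.$$
By Lemma 1 and $\chi_m^2\asymp_Pn$, there is a nonrandom function $\omega(M)\to0$ such that, for all large $n$ and all data,
$$\Pi\big(\tilde r(s)/M\le\|\beta-\beta_0\|\le M\tilde r(s)\mid Y\big)\ge1-\omega(M). \tag{10}$$

(a) By (10) and Lemma 2(i),
$$\|\beta-\beta_0\|\asymp_P\|v\|+\rho,\qquad\text{where }\rho=w\{(1-s)(k+sp+s\lambda)/n\}^{1/2}.$$
We claim that
$$\|v\|+\rho\asymp_Ps\|\delta\|+(1-s)w+\rho. \tag{11}$$
The upper bound follows from $E\|\xi\|=w$. For the lower bound we pass to subsequences and consider two cases.

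*Case 1: $\liminf k/n>0$.* Then $(1-s)w\lesssim\rho$. Hence $s\|\delta\|\le\|v\|+(1-s)\|\xi\|\lesssim_P\|v\|+\rho$.

*Case 2: $k/n\to0$.* By Lemma 2(ii), drawing $s$ from $K_{F^\circ}$ instead of $K_F$ changes the law of $(\xi,s)$ by $o(1)$ in total variation. After this change, $s$ is independent of $\xi$. Lemma 1, applied conditionally on $s$, gives $\|v\|\asymp_Ps\|\delta\|+(1-s)w$.

This proves (11). Finally,
$$(1-s)^2w^2+\rho^2=(1-s)w^2\{1+(1-s)k/n+s\lambda/n\},$$
so the right side of (11) is within constant factors of $r(s)$.

(b) The triangle inequality gives $\big|\|v\|-s\|\delta\|\big|\le\|\xi\|$ and
$$\big|\sqrt{S+b+sT}-\sqrt{s\lambda}\big|\le\big(S+b+s\|X\xi\|_2^2\big)^{1/2}\le\big(\|e\|_2^2+b\big)^{1/2}.$$
Therefore
$$\sup_s|\tilde r(s)-r(s)|\le\|\xi\|_\infty+w\Big\{1+\sqrt{(\|e\|_2^2+b)/n}\Big\}.$$
The right side tends to zero almost surely, by Lemma 3(i) and $w\to0$. Once it is below $\epsilon$, (10) gives, for $M\ge1$,
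$$\Pi(\|\beta-\beta_0\|>2M\epsilon\mid Y)\le K_F(r>\epsilon)+\omega(M),$$
$$K_F(r>2M\epsilon)\le\Pi(\|\beta-\beta_0\|>\epsilon\mid Y)+\omega(M).$$
Since $M$ and $\epsilon$ are arbitrary, both equivalences follow. ∎

**Proof of Lemma 4.** Because $p$ and $k$ are integers and $A,B>0$, we have $A\asymp p$ and $B\asymp k$. Thus $J=AB/(A+B)\asymp\nu^{-2}$. Also $\nu\le\sqrt2$.

The posterior density $\varphi$ of $x$ on $[0,\infty)$ is proportional to $\exp(-Ax)\{1+f\exp(-x)\}^{-A-B}$. With $u=x-z$,
$$(\log\varphi)'(x)=\frac{AB\,(1-\exp u)}{A+B\exp u}.$$
This is decreasing in $u$ and has the sign of $-u$. Its absolute value is at least $J\{1-\exp(-|u|)\}$, and so at least $\kappa/\nu$ when $|u|\ge\nu$. Apply the tail bound to the right of $z_++\nu$ and, if $z>\nu$, to the left of $z-\nu$. This gives (i).

If $z\ge-M\nu$, then on $[0,\nu]$ we have
$$(\log\varphi)'\ge-J\{\exp((M+1)\nu)-1\}\ge-C'_M/\nu.$$
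Hence $\varphi(x)\le\exp(C_M')\varphi(x')$ whenever $0\le x\le\nu/2\le x'\le\nu$. Averaging over $x'$ gives $\varphi\le2\exp(C'_M)/\nu$ on $[0,\nu/2]$, which proves (ii). ∎

**Proof of Theorem 2.** (a) Let $z_0=\log(1+\lambda/p)$. At $f=F$, Lemma 2(i) gives
$$z=\log\frac T{2A}-\log\frac{S+b}{2B}=z_0+O_P(\nu).$$
By Lemma 4(i), $x=z_0+O_P(\nu)$ in both models. Thus $s\asymp_Pp/(p+\lambda)$ and $s\lambda/n\lesssim_P1$. Since $1-s\asymp\min(1,x)$, Theorem 1(a) gives
$$\|\beta-\beta_0\|\asymp_P\frac p{p+\lambda}\|\delta\|+w\sqrt{\min(1,x)}.$$
Also $\min(1,z_0+\nu)\asymp\lambda/(p+\lambda)+\nu$. Hence $\|\beta-\beta_0\|\lesssim_PR_n^{\rm EB}$.

For the converse, it suffices to find $\eta>0$ with $\liminf\mathbb P(x\ge\eta\nu)>0$. Indeed, $z_0\le x+O_P(\nu)$ then shows that $\liminf\mathbb P(\|\beta-\beta_0\|\ge R_n^{\rm EB}/M)>0$ for large $M$.

In the hyper-$g$ model, Lemma 4(ii) supplies such an $\eta$. In the empirical Bayesian model, there is $\eta>0$ such that
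$$P\big(\chi_p^2\ge p\exp(\eta/\sqrt p)\big)\ge\eta,\qquad P\big(\chi^2_k+b\le(k+a)\exp(-\eta/\sqrt k)\big)\ge\eta$$
for all $p\ge1$ and all $k$ with $k+a>b$. This follows from the central limit theorem for large $p$ and $k$, and from positivity of the chi-square density for the finitely many other values. Now $T$ is independent of $S$ and stochastically at least $\chi_p^2$. So $x\ge z\ge\eta\nu$ with probability at least $\eta^2$.

(b) Put $\bar s(f)=\min\{1,p/(kf)\}$. By Lemma 4(i) and the formula $x=z_+$, both models satisfy $s\preceq\bar s(f)$ and $s\succeq\bar s(f)$.

*Sufficiency.* This part uses only $s\preceq\bar s(f)$. Let $U=(S+b)/k$, so that $\bar s(F)\le pU/T$. Fix $\eta>0$. By Lemma 3(i), almost surely for all large $n$, we have $\lambda\le2T+n$, and also
$$d\ge\eta\quad\Longrightarrow\quad T\ge\lambda/4\ge c_\eta\,n(1+D^2). \tag{12}$$
Consequently
$$\bar s(F)\lambda/n\le2U+1,\qquad \bar s(F)\,d\le\eta+C_\eta U\frac pn\Delta_n. \tag{13}$$
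For $M\ge1$ and $s\le M\bar s(F)$, it follows that
$$r(s)\le M\big\{\bar s(F)d+w\sqrt{2+2U}\big\}.$$
Suppose (4) holds. Since $U=O_P(1)$ and $\eta$ is arbitrary, the expression in braces tends to zero in probability. Under (3), it tends to zero almost surely. Theorem 1(b) now gives weak and strong consistency, respectively.

*Necessity.* If (4) fails, there is a subsequence along which $p/n\ge\eta$ and $\Delta_n\ge\eta$, for some $\eta>0$. Then $d\ge\eta$ and $D\le1/\eta$, so $T\le2\lambda+2\|e\|_2^2=O(n)$ almost surely. By Lemma 3(ii), there is a constant $C_1$ such that, along this subsequence,
$$\liminf\mathbb P(kF\le C_1n)>0. \tag{14}$$
On this event, $\bar s(F)$ is bounded away from zero. Since $s\succeq\bar s(f)$ and $r(s)\ge s\eta$, Theorem 1(b) shows that weak consistency fails. Strong consistency therefore fails too. ∎

**Proof of Lemma 5.** The posterior density of $\log g$ is proportional to $L_f(s)\,g^{-1/2}\exp\{-\tau/(2g)\}$. Twice its logarithmic derivative with respect to $\log g$ is
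$$h=(1-s)\psi+\frac\tau g-s,\qquad\text{where }\psi=\frac{k'sf-p'}{1+sf}.$$
Write $G=G(f)$. By the tail bound, it suffices to show that $h\le-H/4$ for $g\ge8G$ and $h\ge H/4$ for $g\le G/8$. We use $s\le1/g$, $\tau\ge p'\ge2$ and $H\le\min(p',k')$.

Let $g\ge8G$. Then $1-s\ge1/2$, so $h\le(1-s)(\psi+2\tau/g)$. The three terms defining $G$ give
$$(1+sf)\Big(\psi+\frac{2\tau}g\Big)=k'sf+\frac{2\tau}{g}+\frac{2\tau sf}{g}-p'\le\Big(\frac18+\frac14+\frac1{32}-1\Big)p'\le-\frac{p'}2.$$
Since $1+sf\le1+p'/k'$, we obtain $h\le-H/4$.

Let $g\le G/8$. We have $\tau/g-s\ge\tau/(2g)$ and $(1-s)\psi\ge-\min\{p',p'g/f\}$. There are three cases.

*Case 1: $G=\tau/p'$.* Then $h\ge4p'-p'=3p'$.

*Case 2: $G^2=\tau f/p'$.* Then $p'g/f\le\tau/(64g)$, so $h\ge\tau/(4g)\ge2\tau/G$. Since $G\ge k'f/p'=k'G^2/\tau$, this gives $h\ge2k'$.

*Case 3: $G=k'f/p'$.* If $g\ge1$, then $sf\ge f/(2g)\ge4p'/k'$. As $\psi$ increases with $sf$, we get $\psi\ge3H/4$, and so $h\ge3H/8$. If $g<1$, then $(1-s)\psi\ge-p'/2$ and $\tau/g-s\ge(\tau-1/2)/g\ge3p'/4$. So $h\ge p'/4$. ∎

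**Proof of Theorem 3.** (a) By Lemmas 5 and 2(i),
$$g\asymp_PG\Big(\frac{p+\lambda}{k}\Big)\asymp\frac{\tau+\lambda+\sqrt{\tau p(p+\lambda)/k}}{p}\ge1.$$
Hence $1-s\asymp_P1$, $s\asymp_P1/g$ and $s\lambda/n\lesssim_P1$. Theorem 1(a) gives $\|\beta-\beta_0\|\asymp_PR_n^{\rm ZS}$.

(b) Lemma 5 gives $s\preceq1/G(f)$ and $s\succeq1/G(f)$. Moreover $1/G(f)\lesssim\min\{\bar s(f),f^{-1/2}\}$. By (12) and (13), almost surely for all large $n$,
$$\frac d{G(F)}\le\eta+C_\eta\min\Big\{U\frac pn\Delta_n,\ \sqrt{\frac{Uk}n}\Big\}. \tag{15}$$
As in the proof of Theorem 2(b), sufficiency follows once the minimum in (15) and $w\sqrt{2+2U}$ tend to zero in the appropriate sense.

Condition (5) implies $\min\{(p/n)\Delta_n,\,k/n\}\to0$. This gives weak consistency, since $U=O_P(1)$, and strong consistency under (3).

For Gaussian errors, $U=O(1+k^{-1}\log n)$ almost surely, so $w^2U\to0$. Along the indices with $k\ge\log n$, the variable $U$ is almost surely bounded, and the preceding argument applies. Along the other indices, $Uk/n=O(n^{-1}\log n)$. So strong consistency holds.

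If (5) fails, there is a subsequence along which $p/n$, $k/n$ and $\Delta_n$ are all at least some $\eta>0$. On the event in (14), $F$ is then bounded, and hence so is $G(F)$. Since $s\succeq1/G(f)$ and $r(s)\ge s\eta$, weak consistency fails by Theorem 1(b). ∎

**Proof of Theorem 4.** Define $\Xi_n$ by $F=f_n(\Xi_n)$. By Theorem 1(a), weak consistency is equivalent to $E\Psi_n(\Xi_n,\epsilon)\to0$ for every $\epsilon>0$. Fix $\epsilon$ and omit it from the notation.

*Step 1: every subsequence of $\Xi_n$ has a further subsequence converging in law to a variable with an everywhere positive density.* In the exceptional case, $\Xi_n$ is standard normal. Otherwise $\Xi_n=\theta_1\Xi_{n1}-\theta_2\Xi_{n2}$, where $\theta_1^2+\theta_2^2=1$ and
$$\Xi_{n1}=\sqrt{p+\lambda}\,\log\frac T{p+\lambda},\qquad \Xi_{n2}=\sqrt k\,\log\frac{S+b}k$$
are independent.

Along a suitable subsequence, $(\theta_1,\theta_2)$ converges. The variable $\Xi_{n1}$ converges to a nondegenerate normal if $p+\lambda\to\infty$. If $p+\lambda$ is bounded, it converges to an affine function of the logarithm of a possibly noncentral chi-square variable. The same holds for $\Xi_{n2}$, because $b=0$ when $k$ is bounded. Each of these limits has a positive density, and so does their combination.

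*Step 2: if $t_1\le t\le t_2$, then*
$$\Psi_n(t)\ge\tfrac12\min\{\Psi_n(t_1),\Psi_n(t_2)\}. \tag{16}$$
The function $r$ is concave, so $I=\{s:r(s)>\epsilon\}$ is an interval. If $\pi_n(I)=0$, there is nothing to prove. Otherwise write $1/\Psi_n=1+O_-+O_+$. Here $O_-$ and $O_+$ are the posterior masses to the left and to the right of $I$, each divided by the mass of $I$.

For $f'>f$, the ratio $L_{f'}(s)/L_f(s)$ decreases in $s$. Thus $O_-$ is nondecreasing in $t$ and $O_+$ is nonincreasing. Hence $1/\Psi_n(t)\le1/\Psi_n(t_1)+1/\Psi_n(t_2)$, which gives (16).

*Step 3: the equivalence.* Suppose that $\Psi_n(t)\Psi_n(t')\ge\eta>0$ along a subsequence, for some $t<t'$. By (16), $E\Psi_n(\Xi_n)\ge(\eta/2)P(t<\Xi_n<t')$. By Step 1, this does not tend to zero.

Conversely, suppose that $E\Psi_n(\Xi_n)\ge2\eta$ along a subsequence, on which we may assume that $\Xi_n$ converges as in Step 1. Then $\Xi_n$ lies in the set $\{\Psi_n\ge\eta\}$ with probability at least $\eta$. Partition the line into finitely many intervals, each of limiting probability less than $\eta/3$. For large $n$, the set must meet at least three of them. By (16), $\Psi_n\ge\eta/2$ at both endpoints of the middle one. One pair of endpoints $t<t'$ occurs infinitely often, so $\Psi_n(t)\Psi_n(t')\not\to0$. ∎

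**Proof of Theorem 5.** Put $y=1+g$, $l=k+a$ and $\Lambda(y)=L_f(1/y)$. Then
$$2\,\frac{d\log\Lambda}{d\log y}=\frac{lf-py}{y+f}. \tag{17}$$

(a) Suppose (4) fails, and pass to the subsequence in (14), along which $p/n\ge\eta$ and $d\ge\eta$. There is $C_0$ such that $lF\le C_0p$ with probability bounded away from zero. Fix any $f$ with $lf\le C_0p$, and put $y_0=\max\{2C_0,1+x_0\}$.

Expression (17) is at most $l$ everywhere. For $y\ge y_0$, it is at most $-pl/(2l+p)\le-2\theta k$, for some constant $\theta>0$. Let $y'\le1+x_0$ and $y\ge M\ge y_0$. Once $\theta k\ge q$,
$$\Lambda(y)\le\Lambda(y')\,y_0^{l/2}(y_0/y)^{\theta k}\le\Lambda(y')\,y_0^{l/2+\theta k}M^{q-\theta k}\,y^{-q}.$$
By (7),
$$K_f(y\ge M)\le y_0^{l/2+\theta k}M^{q-\theta k}\exp(Ck),$$
which tends to zero for a large fixed $M$. Hence $r(s)\ge\eta/M$ with probability bounded away from zero, and Theorem 1(b) gives inconsistency.

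(b) Condition (7) holds with $q=2$, so (4) is necessary by (a).

*Case 1: (8) holds for $g\ge g_0\ge1$.* Fix $M\ge2$, take $n$ so large that $l\ge M$, and put $t=lf/(4Mp)$. For $y\le4t$, expression (17) is at least
$$\frac12\Big(\frac1{Mp}+\frac1l\Big)^{-1}\ge\frac M4.$$
Suppose that $t\ge2g_0$, and let $Z=\int\Lambda(1+g)\pi(g)\,dg$. For $g_0\le g\le t$ we have $\Lambda(1+g)\le(2/3)^{M/8}\Lambda(1+2g)$. Together with (8), this gives
$$\int_{g_0}^t\Lambda(1+g)\pi(g)\,dg\le\kappa^{-1}(2/3)^{M/8}Z.$$
Since $\Lambda$ increases up to $1+4g_0$, we also have
$$\int_0^{g_0}\Lambda(1+g)\pi(g)\,dg\le(2/3)^{M/8}\,\frac{\pi([0,g_0])}{\pi([2g_0,4g_0])}\,Z.$$
Hence $K_f(s>2g_0/t)\le K_f(g\le t)\le C(2/3)^{M/8}$. If $t<2g_0$, the event $\{s>2g_0/t\}$ is empty. Therefore $s\preceq\bar s(f)$, and the sufficiency argument for Theorem 2(b) applies.

*Case 2: $\pi$ vanishes eventually.* Then $s$ is bounded away from zero. The choice $\delta=(n,0,\dots,0)^T$ satisfies (4), but $r(s)\to\infty$, so consistency fails.

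*Case 3: $\pi$ is eventually positive and $\liminf_{g\to\infty}\pi(2g)/\pi(g)=0$.* For each $n$, choose $u\ge n$ such that $\pi$ is nonincreasing on $[u/2,\infty)$ and $\pi(2u)\le\exp(-n^2)\pi(u)$. Take $\delta=(\sqrt{nu},0,\dots,0)^T$, which satisfies (4).

Then $\lambda\asymp n^2u$. By Lemma 3(ii), there is $C$ such that $F\le Cn^2u$ with probability bounded away from zero. For $f\le Cn^2u$ and $p\ge3$,
$$\int_{2u}^\infty\Lambda(1+g)\pi(g)\,dg\le2\pi(2u)(1+u)^{1-p/2},$$
$$\int_{u/2}^u\Lambda(1+g)\pi(g)\,dg\ge\frac u2\,\pi(u)(1+u)^{-p/2}(1+2Cn^2)^{-m/2}.$$
Thus $K_f(g>2u)\le8\exp(-n^2)(1+2Cn^2)^{m/2}\to0$.

For $g\le2u$ we have $s\ge1/(3u)$. If $s\ge1/2$, then $r(s)\ge\sqrt{nu}/2$. Otherwise $r(s)\ge w\{\lambda/(6un)\}^{1/2}\gtrsim w\sqrt n\gtrsim1$. By Theorem 1(b), weak consistency fails although (4) holds. ∎
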